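\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CCTT}{\textbf{CCTT}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\Clk}{\mathsf{Clk}}
\newcommand{\Path}{\mathsf{Path}}
\newcommand{\Glue}{\mathsf{Glue}}
\newcommand{\comp}{\mathsf{comp}}
\newcommand{\fil}{\mathsf{fill}}
\newcommand{\hcomp}{\mathsf{hcomp}}
\newcommand{\hfl}{\mathsf{hfill}}
\newcommand{\coe}{\mathsf{coe}}
\newcommand{\con}{\mathsf{con}}
\newcommand{\Arg}{\mathsf{Arg}}
\newcommand{\dfix}{\mathsf{dfix}}
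\newcommand{\pfix}{\mathsf{pfix}}
\newcommand{\tirr}{\mathsf{tirr}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\Pfin}{\mathsf{P_{fin}}}
\newcommand{\Proc}{\mathsf{Proc}}
\newcommand{\Pt}{\mathsf{Pt}}
\newcommand{\later}{\triangleright}
\newcommand{\earlier}{{\blacktriangleleft}}
\newcommand{\Syn}{\mathcal{S}}
\newcommand{\Gl}{\mathcal{G}}
\newcommand{\Stg}{\mathcal{C}}
\newcommand{\ks}{\vec\kappa}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\yo}{\mathsf{y}}

\title{Canonicity for Clocked Cubical Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guarded recursion and cubical type theory complement each other: the first puts productivity into types, and the second provides an equality that can coincide with bisimilarity. Clocked Cubical Type Theory combines them with higher inductive types, and contains a coinductive type of non-deterministic processes whose path type is bisimilarity. The theory is known to be consistent, but has not been known to compute. Its fixed points unfold judgementally only at one special tick, and its programs may transport along univalence and analyse higher inductive types under clock binders.

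This paper proves canonicity for an algebraic presentation of Clocked Cubical Type Theory, with a univalent universe and a schema of infinitary higher inductive types with induction under clocks. Every natural number term in a context of clocks and dimensions is judgementally equal to a unique numeral. It follows that closed proofs of mere existence have closed witnesses, that closed processes can be run for any number of steps, and that closed paths between processes form a bisimulation on the resulting transition system. The proof glues the syntax to step-indexed cubical sets, reading each tick as the forcing tick on the syntactic side and as a time step on the semantic side.
\end{abstract}

\section{Introduction}

A type theory is both a logic and a programming language, and the two roles are linked by \emph{canonicity}: a closed term of natural number type is equal to a numeral by the computation rules alone. Canonicity is usually lost when an extensionality principle is postulated as an axiom. For coinductive types, the principle one wants says that bisimilar processes are equal. The problem is to obtain it in a theory that still computes, and that also checks productivity of recursive definitions in a modular way.

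M{\o}gelberg and Veltri~\cite{MV19} proposed a route to such a theory. Productivity is expressed with Nakano's modality $\later$~\cite{Nakano}, equality is the path type of cubical type theory~\cite{CCHM}, and branching is described by higher inductive types (HITs) such as the finite powerset $\Pfin$. They proved that paths are bisimilarity for guarded recursive types. To reach coinductive types one must also quantify over clocks~\cite{AM13}, and for this $\Pfin$ has to commute with clock quantification. Kristensen, M{\o}gelberg and Vezzosi~\cite{KMV} supplied the missing rule, \emph{induction under clocks}. In their \emph{Clocked Cubical Type Theory} (\CCTT), processes form a final coalgebra whose path type is bisimilarity. They gave computation rules and a presheaf model, but did not prove that the rules suffice to evaluate closed terms.

There are three obstacles. First, a fixed point equals its unfolding only up to a path, except at a special \emph{forcing tick} $\diamond$. This tick is available only on a clock on which the rest of the context does not depend, a condition that substitution need not preserve. Second, the universe contains recursive types with negative occurrences, and terms are transported along their unfolding paths. Third, induction under clocks eliminates from $\forall\kappa.H$, which is a product type and not an inductive type, so the usual termination argument for eliminators does not apply.

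In this paper we prove that \CCTT\ satisfies canonicity (Theorem~\ref{thm:main}). To our knowledge this is the first canonicity theorem for a univalent type theory with guarded recursion and clock quantification. As consequences we obtain the existence property for propositional truncation, and an operational reading of bisimilarity as path equality: closed processes form a computable transition system, on which provable equality is a bisimulation (Corollary~\ref{cor:proc}).

The proof constructs a model in which terms come with evidence that their closed instances compute. The evidence is indexed by a time budget for each clock, but the closed instances are not. In a closed instance every tick is replaced by $\diamond$, which is possible in a coherent way because clocks commute with ticks (Lemma~\ref{lem:diamond}). Closed fixed points therefore always unfold, and each unfolding is paid for out of the budget. Lowering the budget does not change the head constructor of an element of a HIT, and this justifies induction under clocks.

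Our presentation of \CCTT\ differs from that of~\cite{KMV} in three respects. As in other proofs by gluing, the syntax is the initial model of an algebraic theory, and we do not prove an equivalence with a grammar of named terms. The universe classifies the small types, where~\cite{KMV} lists codes. Finally, the boundaries of our higher constructors are built from point constructors and recursive arguments only, and we give our own computation rule for transport in HITs. The schema covers all the HITs of~\cite{MV19}, as well as pushouts, truncations, quotients, W-types and the countable powerset. We do not prove normalisation or decidability of type checking.

\subsection{Related work}

Canonicity for cubical type theory is due to Huber~\cite{Huber}, and Cavallo and Harper~\cite{CH19} treat a general schema of HITs in a computational setting. Our method is the proof-relevant gluing of Coquand~\cite{Coq19} and Kaposi, Huber and Sattler~\cite{KHS}. Its application to the cubical connectives follows Coquand, Huber and Sattler~\cite{CHS}. Sterling and Angiuli~\cite{SA21} prove normalisation for cubical type theory. None of these theories has guarded recursion.

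Bahr, Grathwohl and M{\o}gelberg~\cite{BGM} introduced ticks and $\diamond$, and proved strong normalisation and canonicity for Clocked Type Theory without identity types. The use of a budget for each clock in a computability argument comes from their work. Sterling and Harper~\cite{SH18} give a computational semantics for an extensional type theory with clocks. Unfolding fixed points up to a path originates with Guarded Cubical Type Theory~\cite{GCTT}. Gratzer and Birkedal~\cite{GB22} show that unrestricted judgemental unfolding conflicts with decidable conversion, and use gluing to prove a guarded form of canonicity for a non-univalent theory with such unfolding. Gratzer~\cite{Gra25} proposes a different univalent theory, in which L\"ob induction is derived from modalities.

Our indexing category is that of the model in~\cite{KMV}, which builds on~\cite{BM20,MMV}. The treatment of $\later$ as a dependent right adjoint is from~\cite{DRA,MMV}. The trees of Section~\ref{sec:hitmodel} adapt the construction of Coquand, Huber and M\"ortberg~\cite{CHM}, and the observation that time steps preserve constructors is also what validates induction under clocks in~\cite{KMV}. That model and its set-theoretic counterpart~\cite{Mog25} assign a number to a closed term, but do not show that the term is equal to the corresponding numeral.

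\subsection{Overview}

Section~\ref{sec:ctt} recalls cubical type theory. Section~\ref{sec:cctt} adds clocks, ticks and fixed points, and Section~\ref{sec:hits} adds HITs. Section~\ref{sec:model} constructs the computability model, and Section~\ref{sec:hitmodel} extends it to HITs. Section~\ref{sec:canon} derives canonicity and its consequences, and Section~\ref{sec:concl} concludes.

\section{Cubical type theory}
\label{sec:ctt}

We specify type theories by describing their models. All the structure below consists of partial operations, predicates and Horn axioms, and all of it is required to be stable under substitution. Hence there is an initial model~\cite{PV07}, with respect to morphisms preserving the structure strictly. We call it the \emph{syntax}, and call equality in it \emph{judgemental equality}. We use named variables when convenient. The metatheory is set theory with two Grothendieck universes $V_0\in V_1$.

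A model of cubical type theory~\cite{CCHM} is a category with families~\cite{Dybjer} with the following structure. We write $1$ for the empty context, $\Gamma.A$ for context extension and $t[\sigma]$ for substitution.

\begin{enumerate}[label=(C\arabic*)]
\item Presheaves $\I$ of \emph{dimensions} and $\F$ of \emph{faces}. They carry the De Morgan algebra operations, the lattice operations, the faces $(r=0)$ and $(r=1)$, and the quantifier $\forall i.\varphi$, with the equations of~\cite{CCHM}, including those that eliminate the quantifier. The context $\Gamma.\I$ is the product of $\Gamma$ with $\I$. The projection $\Gamma.\varphi\to\Gamma$ is universal among substitutions making $\varphi$ equal to $1$. In $\Gamma.(r=1)$ we have $r=1$.
\item \emph{Systems}. If $\varphi_1\vee\dots\vee\varphi_n=1$ in $\Gamma$, where $n\geq0$, then equations over $\Gamma$ can be checked over the $\Gamma.\varphi_m$, and types or terms over the $\Gamma.\varphi_m$ that agree on overlaps extend to $\Gamma$.
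\item Unit, $\Sigma$, $\Pi$, $\Path$ and $\Glue$ types, with $\beta$ and $\eta$ rules. In particular, terms of $\Glue\,[\varphi\mapsto(T,e)]\,A$ correspond to pairs of $t:T$ on $\varphi$ and $a:A$, with $e\,t=a$ on $\varphi$. On $\varphi$ this type equals $T$, and the correspondence sends $t$ to $(t,e\,t)$.
\item A type $\N$ of natural numbers, whose numerals we write $\num n$. A class of \emph{small} types, containing $\N$ and closed under systems and the type formers, and a type $\U$ whose terms correspond bijectively to the small types.
\item \emph{Composition}. An \emph{open box} in a type $A$ over $\Gamma.\I$ consists of a face $\varphi$ over $\Gamma$, a term $u:A$ over $\Gamma.\varphi.\I$, and a term $u_0:A(0)$ over $\Gamma$ equal to $u(0)$ on $\varphi$. It has a composite $\comp^i_A\,[\varphi\mapsto u]\,u_0:A(1)$, equal to $u(1)$ on $\varphi$.
\end{enumerate}

Composition satisfies the computation rules of~\cite{CCHM}. Filling, written $\fil$, and univalence are derivable. At $\N$ the rules say that composition commutes with zero and successor. At each of the other type formers, and at $\U$, the rule equates the composite with an explicit expression, which we call the \emph{composition algorithm} of the former. We need only the following facts about these expressions~\cite[\S\S4.5, 6.2, 7.1]{CCHM}. They are built from the operations in (C1)--(C4) and from composition in the component types. Their typing and boundary conditions follow from the equations for these operations and the boundary condition in (C5). So does the fact that the algorithm for $\Glue\,[\varphi\mapsto(T,e)]\,A$ agrees with composition in $T$ wherever $\forall i.\varphi$ holds.

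\section{Clocked cubical type theory}
\label{sec:cctt}

We now give the rules of~\cite{KMV} for clocks and ticks in algebraic form. We write $\Gamma.\Clk$ for the context $\Gamma,\kappa:\mathsf{clock}$, and $\Gamma.\kappa$ for the context $\Gamma,\alpha:\kappa$ obtained by assuming a tick on the clock $\kappa$.

\begin{enumerate}[label=(K\arabic*)]
\item There is a presheaf $\Clk$ of \emph{clocks}, and $\Gamma.\Clk$ is the product of $\Gamma$ with $\Clk$. Clocks do not depend on dimensions: weakening $\Clk(\Gamma)\to\Clk(\Gamma.\I)$ is bijective.
\item The context $\Gamma.\kappa$ is functorial in the pair $(\Gamma,\kappa)$. Thus $\sigma:\Delta\to\Gamma$ induces $\sigma.\kappa:\Delta.\kappa[\sigma]\to\Gamma.\kappa$. There is a natural weakening $w:\Gamma.\kappa\to\Gamma$.
\item Dimensions, faces and clocks are \emph{timeless}. For $\kappa$ and $\varphi$ over $\Gamma$, the canonical maps
\[
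\Gamma.\I.\kappa\to\Gamma.\kappa.\I\qquad
\Gamma.\varphi.\kappa\to\Gamma.\kappa.\varphi\qquad
\Gamma.\Clk.\kappa\to\Gamma.\kappa.\Clk
\]
are isomorphisms.
\item If $\kappa$ is the new clock of $\Gamma.\Clk$, there is a section $\diamond_\Gamma:\Gamma.\Clk\to\Gamma.\Clk.\kappa$ of $w$, natural in $\Gamma$. This is the \emph{forcing tick}.
\item There are type formers $\forall\kappa.A$, for $A$ over $\Gamma.\Clk$, and $\later^\kappa A$, for $A$ over $\Gamma.\kappa$. Both preserve smallness. In both cases, terms $t$ of the new type over $\Gamma$ correspond bijectively to terms $t^\flat$ of $A$.
\end{enumerate}

A tick in context $\Delta$ with residual context $\Gamma$ is a substitution $u:\Delta\to\Gamma.\kappa$, and the application of $t$ to it is $t^\flat[u]$. The forcing application $(\kappa.t)[(\kappa',\diamond)]$ of~\cite{KMV} is $t^\flat[\diamond_\Gamma\circ(\mathsf{id},\kappa')]$. We suppress weakenings when no confusion can arise. The composition algorithm for both formers in (K5) is
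\[
(\comp^i\,[\varphi\mapsto u]\,u_0)^\flat=\comp^i_A\,[\varphi\mapsto u^\flat]\,u_0^\flat ,
\]
which for $\later^\kappa$ uses (K1) and (K3).

Any two ticks with the same residual context are joined by a path. We express the side condition by a relation.

\begin{enumerate}[label=(K\arabic*),resume]
\item There is an equivalence relation $\approx$ on substitutions $\Delta\to\Gamma.\kappa$, such that $u\approx v$ implies $wu=wv$. It relates the two weakenings $w,\,w.\kappa:\Gamma.\kappa.\kappa\to\Gamma.\kappa$, and it relates $\diamond_\Gamma\circ w$ to the identity. For $u\approx v$ and a dimension $r$ over $\Delta$, there is a substitution $\tirr(u,v,r)\approx u$, with
\[
\tirr(u,v,0)=u\qquad\tirr(u,v,1)=v\qquad\tirr(\diamond_\Gamma,\diamond_\Gamma,r)=\diamond_\Gamma .
\]
Both $\approx$ and $\tirr$ are preserved by precomposition, and by postcomposition with maps $\sigma.\kappa$.
\end{enumerate}

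\subsection{Fixed points}

\begin{enumerate}[label=(K\arabic*),resume]
\item For $f:\later^\kappa A\to A$ over $\Gamma$ there are terms
\[
\dfix f:\later^\kappa A
\qquad\qquad
\pfix f:\later^\kappa\bigl(\Path_A\,(\dfix f)^\flat\,(f\,(\dfix f))\bigr).
\]
If $\Gamma=\Gamma'.\Clk$ and $\kappa$ is the new clock, then for $\diamond=\diamond_{\Gamma'}$
\begin{equation}\label{eq:fix}
(\dfix f)^\flat[\diamond]=f\,(\dfix f)\qquad\qquad(\pfix f)^\flat[\diamond]=\refl .
\end{equation}
\end{enumerate}

There is no other unfolding rule. With a single fixed clock we recover Ticked Cubical Type Theory~\cite{MV19}, whose term $\dfix^r f$ is the transpose of $(\pfix f)^\flat\,r$.

\subsection{Forcing in basic contexts}

A context is \emph{basic} if it consists of clock and dimension variables only. Evaluation has to go under clock and dimension binders, so these are the contexts in which we regard terms as closed. The next lemma says that every clock of a basic context can be forced, compatibly with substitutions that identify clocks.

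\begin{lemma}\label{lem:diamond}
For each basic context $\Theta$ and clock variable $k$ of $\Theta$ there is a section $\diamond_{\Theta,k}:\Theta\to\Theta.k$ of $w$ with the following properties.
\begin{enumerate}
\item If $\sigma:\Theta'\to\Theta$ is a substitution of basic contexts and $k[\sigma]$ is the variable $k'$, then $\diamond_{\Theta,k}\circ\sigma=(\sigma.k)\circ\diamond_{\Theta',k'}$.
\item For any $\gamma:\Theta\to\Gamma$ we have $\diamond_\Gamma\circ(\gamma,k)=((\gamma,k).\kappa)\circ\diamond_{\Theta,k}$.
\item The equations (\ref{eq:fix}) and $\tirr(\diamond,\diamond,r)=\diamond$ hold over $\Theta$ for the clock $k$ and $\diamond=\diamond_{\Theta,k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Up to a permutation of variables, $k:\Theta\to1.\Clk$ is an iterated extension by clocks and dimensions. By (K3), the context $\Theta.k$ is therefore the pullback of $w:1.\Clk.\kappa\to1.\Clk$ along $k$. Let $\diamond_{\Theta,k}$ have components $\mathsf{id}_\Theta$ and $\diamond_1\circ k$. Both sides of (1) then have components $\sigma$ and $\diamond_1\circ k'$.

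The primitive tick $\diamond_\Theta$ is a section of $w$, and is natural along $\Theta\to1$. So it has the same components as $\diamond_{\Theta.\Clk,\kappa}$, and the two are equal. Since every pair $(\Theta,k)$ is isomorphic to one of the form $(\Theta'.\Clk,\kappa)$, this and (1) give (3). For (2), factor $(\gamma,k)$ as $(\gamma.\Clk)\circ(\mathsf{id},k)$. Apply naturality of $\diamond$ to the first factor and (1) to the second.
\end{proof}

\section{Higher inductive types}
\label{sec:hits}

A \emph{signature} over $\Gamma$ is a finite list of constructors. A constructor $\ell$ consists of a type $A_\ell$, finitely many \emph{arities} $\Xi_{\ell q}(a)$ depending on $a:A_\ell$, a tuple $s$ of dimension variables, and finitely many \emph{boundary clauses} $\psi\mapsto M$. The $\psi$ are pairwise disjoint faces in the variables $s$, and we write $\psi_\ell$ for their join. A \emph{point constructor} has no dimension variables and no clauses. For any type $Y$ put
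\[
\Arg_\ell(Y)=\Sigma(a:A_\ell).\ \textstyle\prod_q(\Xi_{\ell q}(a)\to Y),
\]
and write its elements as $v=(a,\vec x)$. The \emph{boundary expressions} $M$ follow the grammar
\[
M::=x_q(t)\mid\con_{\ell'}(t,\lambda\xi.M_1,\dots,\lambda\xi.M_n),
\]
where $\ell'$ is a point constructor. Here $t$ is a term of type $\Xi_{\ell q}(a)$ or $A_{\ell'}$ respectively, in the context $\Gamma,a,s,\psi$ extended by the variables $\xi$ bound around it. In particular $t$ does not depend on $\vec x$. Given operations $o_{\ell'}:\Arg_{\ell'}(Y)\to Y$ for the point constructors, an expression has an evident value $M^o(v):Y$. The algebraic theory has one family of operations for each shape of signature, taking the types and terms of the signature as arguments.

A signature determines a type $H$, small if the types of the signature are. It has constructors $\con_\ell(v,r):H$ for $v:\Arg_\ell(H)$ and dimensions $r$. For each clause $\psi\mapsto M$ we have $\con_\ell(v,r)=M^{\con}(v)$ on $\psi(r)$. For each open box in the constant line $H$ there is also a term $\hcomp^i\,[\varphi\mapsto u]\,u_0:H$, equal to $u(1)$ on $\varphi$. The corresponding filler is written $\hfl$.

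\begin{example}\label{ex:pfin}
The finite powerset $\Pfin B$ of~\cite{FGGW,MV19} has point constructors $\varnothing$, $\{b\}$ and $x\cup y$, the last with two recursive arguments of unit arity. Each semilattice law is a constructor with one dimension $s$ and clauses on $(s=0)$ and $(s=1)$. The set truncation constructor of~\cite{MV19} has two dimensions and one recursive argument $x$, whose arity is a circle. It has a single clause $\psi\mapsto x(t)$, where $\psi$ is the boundary of the square and $t$ is a system in the circle.
\end{example}

\subsection{Induction under clocks}

Let $\ks$ be a possibly empty list of new clocks, consider a signature over $\Gamma,\ks$, and put $\bar H=\forall\ks.H$. The operations $\con_\ell$, $\hcomp$ and $\hfl$ act on $\bar H$ pointwise, with dimensions and faces not depending on $\ks$, and we keep their names. For $v:\forall\ks.\Arg_\ell(H)$ with components $(a,\vec x)$, and $\xi:\forall\ks.\Xi_{\ell q}(a\,\ks)$, put
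\[
v_q(\xi)=\lambda\ks.\,x_q\,\ks\,(\xi\,\ks):\bar H .
\]

Let $D$ be a family over $\bar H$. \emph{Methods} for $D$ are terms
\[
d_\ell(v,\vec y,s):D(\con_\ell(v,s))\qquad\text{where }y_q:\Pi\xi.\,D(v_q(\xi)),
\]
such that $d_\ell(v,\vec y,s)=M^d(v,\vec y)$ on $\psi$, for each clause $\psi\mapsto M$ of $\ell$. The term $M^d(v,\vec y)$, of type $D(\lambda\ks.M^{\con}(v\,\ks))$, is defined by
\begin{align*}
(x_q(t))^d&=y_q(\lambda\ks.t)\\
(\con_{\ell'}(t,\lambda\xi.\vec M))^d&=d_{\ell'}\bigl(\lambda\ks.(t,\lambda\xi.\vec M^{\con}),\ \lambda\xi.\vec M^{d}\bigr).
\end{align*}
In these clauses, variables bound outside $\lambda\ks$ have clock-quantified types, and are implicitly applied to $\ks$ inside it.

A \emph{box method} for $D$ is an operation $b$, stable under substitution, taking an open box $(\varphi,u,u_0)$ in $\bar H$ and terms $u':D(u)$ and $u_0':D(u_0)$ with $u'(0)=u'_0$ on $\varphi$. It returns a term of $D(\hcomp^i\,[\varphi\mapsto u]\,u_0)$ equal to $u'(1)$ on $\varphi$. We say that a term $e(h):D(h)$ is \emph{recursive} for $d$ and $b$ if
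\begin{align}
e(\con_\ell(v,r))&=d_\ell\bigl(v,\ (\lambda\xi.\,e(v_q(\xi)))_q,\ r\bigr)\label{eq:R1}\\
e(\hcomp^i\,[\varphi\mapsto u]\,u_0)&=b(\varphi,u,u_0,e(u),e(u_0)).\label{eq:R2}
\end{align}

\emph{Induction under clocks} provides, for each type $D$ with methods $d$, a term that is recursive for $d$ and the box method
\[
\comp^i_{D(\hfl^i\,[\varphi\mapsto u]\,u_0)}\,[\varphi\mapsto u']\,u_0' .
\]
For empty $\ks$ this is the usual eliminator. We also give $\forall\ks.\N$ the analogous eliminator, with cases for zero and successor only.

\subsection{Composition}

Consider a signature depending on a dimension $i$, and write $H_r$ and $\Arg^r_\ell$ for the instances at $i=r$. Following~\cite{CHM,CH19}, composition is reduced to $\hcomp$ and a transport operation $\coe^r:H_r\to H_1$, and transporting a higher constructor requires a correction of its boundary. We arrange this so that $\coe^r$ is structurally recursive, by first making $H_1$ an algebra for the signature at $r$.

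For $v=(a,\vec x):\Arg^r_\ell(H_1)$, define a line $\tilde v(j):\Arg_\ell^{r\vee j}(H_1)$ with components
\begin{align*}
\tilde a(j)&=\fil^j_{A_\ell(r\vee j)}\,[(r=1)\mapsto a]\,a\\
\tilde x_q(j)&=\lambda\xi.\,x_q\bigl(\comp^{j'}_{\Xi_{\ell q}(r\vee j'',\,\tilde a(j''))}\,[(j=0)\vee(r=1)\mapsto\xi]\,\xi\bigr),
\end{align*}
where $j''=j\wedge(1-j')$. Then $\tilde v(j)=v$ when $j=0$ or $r=1$. For a point constructor put $o^r_\ell(v)=\con_\ell(\tilde v(1))$. For any other constructor put
\[
o^r_\ell(v,s)=\hcomp^j\,\bigl[\psi\mapsto M^{o^{r\vee(1-j)}}(\tilde v(1-j)),\ (r=1)\mapsto\con_\ell(v,s)\bigr]\ \con_\ell(\tilde v(1),s),
\]
with one entry for each clause $\psi\mapsto M$ of $\ell$. By construction $o^1=\con$, and $o^r_\ell(v,s)=M^{o^r}(v)$ on $\psi$. Hence $d_\ell((a,\vec x),\vec y,s)=o^r_\ell((a,\vec y),s)$ defines methods for the constant family $H_1$ over $H_r$.

The rules for $\coe^r$ say that it is recursive for these methods and the box method $\hcomp$, and that $\coe^1$ is the identity. The composition algorithm for $H$ is
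\begin{equation}\label{eq:compH}
\comp^i_{H_i}\,[\varphi\mapsto u]\,u_0=\hcomp^i\,[\varphi\mapsto\coe^i\,u]\,(\coe^0\,u_0).
\end{equation}
This completes the definition of \CCTT. We write $\Syn$ for its syntax.

\section{A computability model}
\label{sec:model}

We construct a model $\Gl$ with a strict morphism $|{-}|:\Gl\to\Syn$. An object $J$ of $\Gl$ will be called a \emph{lift} of $|J|$.

\subsection{The category of stages}

A \emph{stage} is a triple $c=(E,\delta,I)$, where $E$ and $I$ are finite sets of clock and dimension names, and $\delta:E\to\mathbb N$ gives the \emph{budget} of each clock. A morphism $g:(E',\delta',I')\to(E,\delta,I)$ assigns to each $k\in E$ a name $k[g]\in E'$ with $\delta'(k[g])\leq\delta(k)$, and to each $i\in I$ an element of the free De Morgan algebra on $I'$. This defines a category $\Stg$, with Yoneda embedding $\yo$.

We write $\Clk$, $\I$ and $\F$ also for the presheaves on $\Stg$ sending $c$ to $E$, to the free De Morgan algebra on $I$, and to the face lattice on $I$. In the face lattice $0\neq1$, and $\varphi\vee\psi=1$ implies $\varphi=1$ or $\psi=1$. Let $c+i$ be $c$ with a new dimension. Given a list $\ks$ of $n$ new clocks, let $c_m$ be $c$ with these clocks added, each with budget $m$. Directly from the definition of morphisms,
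\begin{equation}\label{eq:prod}
\yo c\times\I\cong\yo(c+i)\qquad\qquad\yo c\times\Clk^n\cong\textstyle\bigcup_m\yo(c_m),
\end{equation}
where the maps $c_0\to c_1\to\cdots$ are identities on names.

For $k\in E$ with $\delta(k)>0$, let $c-k$ be $c$ with the budget of $k$ lowered by one, and let $\epsilon:c-k\to c$ be the identity on names. If $g:c'\to c$ and $k'=k[g]$ has positive budget, then the same assignment of names is a morphism $g^-:c'-k'\to c-k$.

Presheaves over $\Clk$ form a presheaf category, whose representables are the pairs $(\yo c,k)$. Let $\earlier$ be its colimit-preserving endofunctor sending $(\yo c,k)$ to $(\yo(c-k),k)$ if $\delta(k)>0$, and to the empty presheaf otherwise. The maps $\epsilon$ induce a natural transformation $w:\earlier X\to X$.

\begin{lemma}\label{lem:earlier}
\begin{enumerate}
\item Let $X$ be a presheaf over $\Clk$ and $\varphi:X\to\F$. Write $X.\varphi$ for the subpresheaf where $\varphi=1$. Then the canonical maps $\earlier(X\times\I)\to\earlier X\times\I$, $\earlier(X.\varphi)\to(\earlier X).\varphi$ and $\earlier(X\times\Clk)\to\earlier X\times\Clk$ are isomorphisms.
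\item If $X\times\Clk$ lies over $\Clk$ by the second projection, then $w:\earlier(X\times\Clk)\to X\times\Clk$ is an isomorphism.
\item The maps $w,\earlier w:\earlier\earlier X\to\earlier X$ are equal.
\end{enumerate}
\end{lemma}

\begin{proof}
All the functors involved preserve colimits in $X$, so we may take $X=\yo c$. Put $T=\yo(E,\delta,\emptyset)$. For a cubical set $K$ we have $\earlier(T\times K)\cong\earlier T\times K$, by definition when $K$ is representable, and hence in general. This gives the first two isomorphisms of (1). The third follows from (\ref{eq:prod}), since $c_m-k=(c-k)_m$ for $k\in E$, and both sides are empty if $\delta(k)=0$. By (\ref{eq:prod}), the map in (2) is the inclusion of $\bigcup_{m>0}\yo(c_{m-1})$ in $\bigcup_m\yo(c_m)$. In (3), the domain is empty or both maps are the inclusion $\yo(c-k-k)\subseteq\yo(c-k)$.
\end{proof}

\subsection{Contexts and ticks}

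Each stage $c$ determines a basic context $\Theta_c$ of $\Syn$, with variables $E$ and $I$, functorially in $c$. This context does not depend on the budgets.

\begin{definition}
A \emph{context} $\Gamma$ of $\Gl$ consists of a context $|\Gamma|$ of $\Syn$, a $V_1$-valued presheaf $\Pt(\Gamma)$ of \emph{points}, and a substitution $|x|:\Theta_c\to|\Gamma|$ for each point $x$ at stage $c$, naturally in $c$. A \emph{substitution} $\sigma:\Delta\to\Gamma$ consists of $|\sigma|:|\Delta|\to|\Gamma|$ and a natural map on points, such that $|\sigma x|=|\sigma|\circ|x|$.
\end{definition}

Let $\hat c$ be the context with $|\hat c|=\Theta_c$ and $\Pt(\hat c)=\yo c$. By the Yoneda lemma, points of $\Gamma$ at stage $c$ are the same as substitutions $\hat c\to\Gamma$, and we identify the two.

A dimension $r$ over $\Gamma$ consists of a dimension $|r|$ over $|\Gamma|$ and a natural map $\Pt(\Gamma)\to\I$, such that $|r|[|x|]$ is the dimension over $\Theta_c$ denoted by $r(x)$. Faces and clocks are defined in the same way. The operations on them, the empty context, and the contexts $\Gamma.\I$, $\Gamma.\varphi$ and $\Gamma.\Clk$ are formed componentwise. The laws (C1) and (K1) hold because they hold both in $\Syn$ and in presheaves. Note that $\hat c.\I\cong\widehat{c+i}$, and that the dimensions, faces and clocks over $\hat c$ are just the elements of $\I(c)$, $\F(c)$ and $E$.

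For a clock $\kappa$ over $\Gamma$, put $|\Gamma.\kappa|=|\Gamma|.|\kappa|$ and $\Pt(\Gamma.\kappa)=\earlier\Pt(\Gamma)$. For a point $z$ at stage $c$, with $x=wz$, define
\begin{equation}\label{eq:tick}
|z|=(|x|.|\kappa|)\circ\diamond_{\Theta_c,\kappa(x)} .
\end{equation}
Thus the closed instance of a tick is always the forcing tick.

\begin{proposition}\label{prop:ticks}
The structure (K2), (K3), (K4) and (K6) lifts to $\Gl$.
\end{proposition}

\begin{proof}
The assignment (\ref{eq:tick}) is natural in $c$ by Lemma~\ref{lem:diamond}(1). Define $\sigma.\kappa$ and $w$ componentwise. The first is a substitution of $\Gl$ by functoriality in (K2), and the second because $\diamond_{\Theta_c,k}$ is a section of $w$. The maps in (K3) are invertible in both components by Lemma~\ref{lem:earlier}(1), hence invertible.

Let $\diamond_\Gamma$ consist of $\diamond_{|\Gamma|}$ and the inverse of the map in Lemma~\ref{lem:earlier}(2). That this pair is a substitution is exactly Lemma~\ref{lem:diamond}(2). It is a natural section of $w$ in both components.

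Put $u\approx v$ if $|u|\approx|v|$ and $u$ and $v$ agree on points. This relates the required pairs by Lemma~\ref{lem:earlier}(2) and (3). Let $\tirr(u,v,r)$ consist of $\tirr(|u|,|v|,|r|)$ and the common map on points. To see that this is a substitution, take a point $x$ of the domain. By (\ref{eq:tick}), the substitution $|u|\circ|x|=|ux|=|vx|=|v|\circ|x|$ has the form $(\gamma.|\kappa|)\circ\diamond$ with $\diamond=\diamond_{\Theta_c,k}$. By Lemma~\ref{lem:diamond}(3),
\[
\tirr(|u|,|v|,|r|)\circ|x|=(\gamma.|\kappa|)\circ\tirr(\diamond,\diamond,r(x))=(\gamma.|\kappa|)\circ\diamond=|ux| .
\]
The remaining laws of (K6) hold componentwise.
\end{proof}

\subsection{Types}

A \emph{pretype} $A$ over $\Gamma$ consists of a type $|A|$ over $|\Gamma|$ and sets $A(x,a)\in V_1$ of \emph{witnesses}, for each point $x$ at stage $c$ and each term $a:|A|[|x|]$ over $\Theta_c$. These come with functorial restriction maps $A(x,a)\to A(xg,a[g])$. A pretype is \emph{small} if $|A|$ is small and the sets of witnesses lie in $V_0$. A \emph{term} $t$ of $A$ consists of $|t|:|A|$ and a natural family of witnesses $t(x)\in A(x,|t|[|x|])$. The points of $\Gamma.A$ are the triples of $x$, $a$ and a witness in $A(x,a)$. Substitution acts by precomposition. This is a category with families.

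By the Yoneda lemma, a lift of a term to $\hat c$ is the same as a single witness at the identity point. The definitions can therefore be restated as follows.

\begin{lemma}\label{lem:points}
Let $J_0$ be a syntactic type over $|\Gamma|$, or a syntactic term of a type with a given lift. Lifts of $J_0$ to a pretype or term over $\Gamma$ correspond bijectively to families of lifts $J_x$ of $J_0[|x|]$ to $\hat c$, indexed by the points $x:\hat c\to\Gamma$, such that $J_{xg}=J_x[g]$. In particular, two lifts of $J_0$ are equal if they agree at all points.
\end{lemma}

\begin{proof}
Send $J$ to the family $J[x]$. Conversely, take the witnesses of $J$ at $x$ to be those of $J_x$ at the identity.
\end{proof}

A \emph{composition structure} on a pretype $A$ over $\Gamma$ assigns a composite to each $\sigma:\hat c.\I\to\Gamma$ and each open box in $A[\sigma]$. The composite must be a lift of the syntactic composite, satisfy the boundary condition of (C5), and be natural in $c$. A \emph{type} of $\Gl$ is a pretype with a composition structure, and it is small if the pretype is.

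A composition structure gives composites over any context $\Delta$: lift the syntactic composite at each point of $\Delta$, and apply Lemma~\ref{lem:points}. So (C5) holds. The substitutions $\sigma$ above are themselves points, at stage $c+i$, so Lemma~\ref{lem:points} holds for types as well as for pretypes. If $\varphi_1\vee\dots\vee\varphi_n=1$, then every point of $\Gamma$ is a point of some $\Gamma.\varphi_m$. So (C2) follows from that lemma and (C2) in $\Syn$.

\begin{lemma}\label{lem:seq}
A term over $\hat c.\Clk^n$ is the same as a sequence of terms over the contexts $\widehat{c_m}$, each the restriction of the next. All members of the sequence have the same underlying syntactic term. The same holds after extending the contexts by a face $\varphi\in\F(c)$ and a dimension.
\end{lemma}

\begin{proof}
The underlying syntactic contexts agree, and the points are described by (\ref{eq:prod}).
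\end{proof}

\begin{proposition}\label{prop:types}
The structure (C3), (C4) and (K5), with the computation rules for composition and the eliminator for $\forall\ks.\N$, lifts to $\Gl$.
\end{proposition}

\begin{proof}
We first define the formers on pretypes. In each case the witnesses at $x$ depend only on the restriction of the arguments along $x$, so the definitions are strictly stable under substitution. Except for $\U$, they preserve smallness.

The unit type has one witness, and a witness for a pair is a pair of witnesses.

The formers $\Pi$, $\Path$, $\forall\kappa$ and $\later^\kappa$ are treated together. Each is an operation $Q$ such that terms $t$ of $QB$ over $\Gamma$ correspond to terms $t^\flat$ of $B$ over a context $L\Gamma$, namely $\Gamma.A$, $\Gamma.\I$, $\Gamma.\Clk$ or $\Gamma.\kappa$. For $\Path$, the endpoints of $t^\flat$ are prescribed. A point $x:\hat c\to\Gamma$ induces $Lx:L\hat c\to L\Gamma$. Put
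\[
(QB)(x,t)=\{\text{lifts of }t^\flat\text{ to a term of }B[Lx]\text{ over }L\hat c\},
\]
with the prescribed endpoints in the case of $\Path$. In all four cases $\Pt(L\Gamma)$ is the colimit of the $\Pt(L\hat c)$ over the points of $\Gamma$. For the first three this is stability of colimits under pullback, and for the last it is the definition of $\earlier$. A natural family of witnesses for $t$ is therefore the same as a lift of $t^\flat$ to $L\Gamma$, which is the required bijection.

For $\Glue\,[\varphi\mapsto(T,e)]\,A$, a syntactic term at $x$ corresponds to a pair $(t,a)$. Consider the set of pairs of a lift of $t$ to $\hat c.\varphi(x)$ and a lift of $a$ to $\hat c$, satisfying $e\,t=a$ on $\varphi(x)$. If $\varphi(x)\neq1$, take this as the set of witnesses. If $\varphi(x)=1$, it is canonically in bijection with $T(x,t)$, and we take $T(x,t)$ instead, transporting the restriction maps along the bijection. The resulting pretype equals $T$ on $\varphi$, and Lemma~\ref{lem:points} gives the correspondence in (C3).

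Let $\U(x,a)$ be the set of small types of $\Gl$ over $\hat c$ lifting the small type that corresponds to $a$. By Lemma~\ref{lem:points} for types, the terms of $\U$ over $\Gamma$ correspond to the small types over $\Gamma$.

Now suppose that the arguments of one of these formers have composition structures. The operations used in its composition algorithm have been defined in $\Gl$, satisfy the same equations as in $\Syn$, and are preserved by $|{-}|$. Evaluating the algorithm in $\Gl$ thus gives a natural operation with the right boundary. It lifts the value of the same algorithm in $\Syn$, which is the syntactic composite by the computation rule. So it is a composition structure. We do this for $\Glue$ after $\Sigma$, $\Pi$ and $\Path$, and for $\U$ last. By the last fact recalled in Section~\ref{sec:ctt}, the equation $\Glue\,[\varphi\mapsto(T,e)]\,A=T$ on $\varphi$ holds for the composition structures too. The computation rules hold at points by definition, and hence everywhere.

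It remains to treat $\N$. Put $\N(x,t)=\{n\in\mathbb N\mid t=\num n\}$, with restriction preserving $n$, and with the evident zero and successor. By Lemma~\ref{lem:seq}, a term of $\forall\ks.\N$ over $\hat c$ is $\lambda\ks.\num n$ for a unique $n$, which is preserved by restriction. So the eliminator lifts at each point by recursion on $n$, and its equations hold at points.

Finally, consider an open box $(\varphi,u,u_0)$ in $\N$ over $\hat c$, and let $n$ be the witness of $u_0$. The points $(g,r)$ and $(g,0)$ of $\hat c.\varphi.\I$ at stage $c'$ are both restrictions of the point $(g,i)$ at stage $c'+i$. Hence every witness of $u$ is $n$. Write $\varphi$ as a finite join of consistent conjunctions $\psi$ of faces $(j=0)$ and $(j=1)$. Each $\Theta_c.\psi\to\Theta_c.\varphi$ factors through the corresponding face map $g$, and $|u|[g,i]=\num n$. So $|u|=\num n$ by (C2). The syntactic composite is then $\num n$, and we lift it by the witness $n$. This is natural, has the right boundary, and commutes with zero and successor.
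\end{proof}

\subsection{Fixed points}

\begin{proposition}\label{prop:fix}
The structure (K7) lifts to $\Gl$.
\end{proposition}

\begin{proof}
Let $f:\later^\kappa A\to A$ be a term of $\Gl$ over $\Gamma$. For each point $x:\hat c\to\Gamma$, with $k=\kappa(x)$, we define a lift $p_x$ of $(\dfix|f|)[|x|]$ by induction on $\delta(k)$. Such a lift is the same as a lift of its transpose to $\hat c.k$.

If $\delta(k)=0$, then $\hat c.k$ has no points, and there is exactly one lift. Otherwise $\Pt(\hat c.k)\cong\yo(c-k)$, and by (\ref{eq:tick}) the generic point has underlying substitution $\diamond_{\Theta_c,k}$. By Lemma~\ref{lem:diamond}(3), the instance of the transpose at this point is $(|f|\,(\dfix|f|))[|x|]$. So we need a lift of that term to $\widehat{c-k}$, of type $A[x\epsilon]$. Since $|x\epsilon|=|x|$, we can take
\begin{equation}\label{eq:loeb}
f[x\epsilon]\ p_{x\epsilon}.
\end{equation}

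We show $p_x[g]=p_{xg}$ for $g:c'\to c$ by the same induction. If $k[g]$ has budget $0$, there is only one lift. Otherwise restriction along $g$ acts on (\ref{eq:loeb}) as restriction along $g^-$. Since $\epsilon g^-=g\epsilon$, the induction hypothesis for $x\epsilon$ gives $f[xg\epsilon]\ p_{xg\epsilon}$, as required.

By Lemma~\ref{lem:points} we obtain a term $\dfix f$. It is stable under substitution, because $p_x$ depends only on $A[x]$, $f[x]$ and $k$. Every point $z$ of $\Gamma.\kappa$ is a restriction of the image of the generic point of some $\hat c.k$. So (\ref{eq:loeb}) gives
\begin{equation}\label{eq:unfold}
(\dfix f)^\flat[z]=(f\,(\dfix f))[wz].
\end{equation}
By (\ref{eq:tick}) and Lemma~\ref{lem:diamond}(3), the instance $(\pfix|f|)^\flat[|z|]$ is a constant path. Lift it to the constant path of $\Gl$ on the term (\ref{eq:unfold}). This is natural in $z$ and stable under substitution, and defines $\pfix f$. To check (\ref{eq:fix}) at a point $x$, take $z=\diamond\circ x$.
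\end{proof}

\section{Computability for higher inductive types}
\label{sec:hitmodel}

A witness for an element of a HIT will be a well-founded tree recording how the element evaluates. Fix a signature over a context $\Gamma$ of $\Gl$, and let $|H|$ be the HIT of its underlying syntactic signature.

\subsection{Normal forms}

We define the \emph{trees} for a term $t:|H|[|x|]$ inductively, for all points $x:\hat c\to\Gamma$ and all $t$ at once. If $\Delta$ is an extension of $\hat c$ and $u:|H|$ is a syntactic term over $|\Delta|$, a \emph{family} for $u$ assigns to each point $z$ of $\Delta$ a tree for $u[|z|]$.

\begin{enumerate}[label=(T\arabic*)]
\item Take a constructor $\ell$, a term $a:A_\ell[x]$ of $\Gl$, and a tuple $r$ in $\I(c)$ with $\psi_\ell(r)\neq1$. For each $q$ take a syntactic term $u_q:|H|$ over $|\hat c.\Xi_{\ell q}(a)|$ and a family for it. These data form a tree for $\con_\ell((|a|,(\lambda\xi.u_q)_q),r)$.
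\item Take a face $\varphi\neq1$ in $\F(c)$, a syntactic open box $(\varphi,u,u_0)$ in $|H|[|x|]$, a family for $u$ on $\hat c.\varphi.\I$, and a family for $u_0$ on $\hat c$. These data form a tree for $\hcomp^i\,[\varphi\mapsto u]\,u_0$.
\end{enumerate}

The set of trees depends only on $t$ and the restriction of the signature along $x$. It lies in $V_1$, and in $V_0$ if the signature is small.

To restrict a tree along $g:c'\to c$, restrict its components and reindex its families. This gives a tree unless the face becomes $1$. If that happens in (T2), the restriction is instead the member of the family for $u$ at the point $(g,1)$. If it happens in (T1), then exactly one clause $\psi\mapsto M$ has $\psi(r[g])=1$, and the restriction is the \emph{value} of $M$, defined by recursion on $M$. The value of $x_q(t)$ is the member of the $q$th family at the point determined by $t$. The value of $\con_{\ell'}(t,\lambda\xi.\vec M)$ is the tree (T1) whose families consist of the values of the $\vec M$ at all points. By the syntactic boundary equations, the result is in each case a tree for the restricted term.

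Call a tree \emph{coherent} if the members of its families are coherent, its families commute with restriction, and in case (T2) the two families agree at the points where $\varphi=1$ and $i=0$.

\begin{lemma}\label{lem:normal}
Coherent trees are the witnesses of a pretype $H$ lifting $|H|$. The operations $\con_\ell$ and $\hcomp$ lift to $H$ and satisfy their boundary equations, and all this is stable under substitution. Every term of $H$ over a context $\hat c$ can be written in exactly one way as
\[
\con_\ell(v,r)\text{ with }\psi_\ell(r)\neq1
\qquad\text{or}\qquad
\hcomp^i\,[\varphi\mapsto u]\,u_0\text{ with }\varphi\neq1,
\]
where $v$, $u$ and $u_0$ are terms of $\Gl$.
\end{lemma}

\begin{proof}
By induction on $M$, the values of boundary expressions in a coherent tree are coherent and commute with restriction. For $x_q(t)$ this is coherence of the tree. For a point constructor it follows from the induction hypothesis, since the face of a point constructor is $0$, so that restriction only reindexes. Hence restriction preserves coherence.

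Restriction along an identity does nothing. Compare restriction along $g$ and then $g'$ with restriction along $gg'$. If the face is not $1$ after $g$, they agree because the first step only reindexes. If it is, they agree by the previous paragraph in case (T1), and by coherence in case (T2). So $H$ is a pretype.

A family of coherent trees that commutes with restriction is exactly a lift of its term. So the data of a coherent tree are the arguments of $\con_\ell$ or $\hcomp$ in $\Gl$ over $\hat c$, with face different from $1$. Define these operations at a point to give that tree if the face is not $1$, and the boundary value if it is. They are natural by the definition of restriction, and extend to all contexts by Lemma~\ref{lem:points}. The remaining claims are now immediate.
\end{proof}

We call this expression the \emph{normal form} of the term. We next define the \emph{rank} of a tree. Let $\rho$ be the least ordinal strictly above the ranks of all members of its families. The rank is $\rho$ if the tree starts with a point constructor, and $\rho+\omega$ otherwise. The values of boundary expressions and of their subexpressions have rank below $\rho+\omega$, because expressions have finite depth. In particular, restriction does not increase rank.

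\subsection{Recursion under clocks}

Now let the signature be given over $\Gamma,\ks$, and put $\bar H=\forall\ks.H$. By Lemma~\ref{lem:seq}, a term $h$ of $\bar H$ over $\hat c$ is a compatible sequence of terms $h_m$ of $H$ over $\widehat{c_m}$. Define the rank of $h$ to be that of $h_0$. Since $(h[g])_0$ is a restriction of $h_0$, restriction still does not increase rank.

\begin{lemma}\label{lem:clocknormal}
Every term $h$ of $\bar H$ over $\hat c$ has a unique normal form as in Lemma~\ref{lem:normal}, now with $v:\forall\ks.\Arg_\ell(H)$ or with an open box in $\bar H$. In the first case, the instances of $v_q(\xi)$ at points of $\hat c.(\forall\ks.\Xi_{\ell q})$ have smaller rank than $h$. In the second case, so do the instances of $u$ and $u_0$ at points.
\end{lemma}

\begin{proof}
The map $c_m\to c_{m+1}$ is the identity on dimensions, so it does not make any new face true. It therefore takes the normal form of $h_{m+1}$ to a normal form of $h_m$. By uniqueness, all the $h_m$ have the same constructor $\ell$ and dimensions $r$, or are all composites with the same face $\varphi$. Moreover their arguments form compatible sequences. By Lemma~\ref{lem:seq} these sequences are terms $v$, or $u$ and $u_0$, of the required types. Uniqueness follows from uniqueness for each $m$.

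If $h'$ is one of the instances in the statement, at a point of stage $c'$, then $h'_0$ is the member of a family of the tree $h_0$ at the corresponding point of stage $c'_0$. So it has smaller rank.
\end{proof}

\begin{proposition}\label{prop:rec}
Let $D$ be a pretype over $\Gamma.\bar H$ with methods $d$, and with a box method $b$ lifting a syntactic box method $|b|$. Let $e_0$ be a syntactic term that is recursive for $|d|$ and $|b|$. Then $e_0$ has exactly one lift $e$ that is recursive for $d$ and $b$.
\end{proposition}

\begin{proof}
A point of $\Gamma.\bar H$ is a point $x:\hat c\to\Gamma$, which we leave implicit, together with a term $h$ of $\bar H[x]$. By induction on the rank of $h$, we define a lift $e(h)$ of $e_0(|h|)$ and prove $e(h)[g]=e(h[g])$ for all $g:c'\to c$.

Write $h$ in normal form, and define $e(h)$ to be the right hand side of (\ref{eq:R1}) or (\ref{eq:R2}). This involves terms $e(v_q(\xi))$, or $e(u)$ and $e(u_0)$, over extensions of $\hat c$. Their underlying syntactic terms are given by $e_0$. By Lemma~\ref{lem:clocknormal} and the induction hypothesis, they have already been lifted at every point, compatibly with restriction. So they are terms of $\Gl$ by Lemma~\ref{lem:points}. Since $e_0$ is recursive, $e(h)$ lifts $e_0(|h|)$.

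We check naturality. If the face of the normal form does not become $1$ along $g$, then the normal form restricts to that of $h[g]$, and the claim follows from stability of $d$ and $b$ under substitution. If $h$ is a composite and $\varphi[g]=1$, then both sides are $e(u[g,1])$, by the boundary condition on $b$.

The remaining case is that $h=\con_\ell(v,r)$ and $\psi(r[g])=1$ for a clause $\psi\mapsto M$. Put $y_q=\lambda\xi.\,e(v_q(\xi))$, and leave restriction along $g$ implicit. By the boundary conditions on $\con_\ell$ and $d_\ell$, we must show
\begin{equation}\label{eq:bdry}
e\bigl(\lambda\ks.M^{\con}(v\,\ks)\bigr)=M^d(v,\vec y).
\end{equation}
We prove this for all subexpressions of $M$, at all points of their contexts, by induction on the expression. The arguments of $e$ that occur have smaller rank than $h$, by the remark after the definition of rank. For $x_q(t)$, both sides are $e(v_q(\lambda\ks.t))$. For $\con_{\ell'}(t,\lambda\xi.\vec M)$, the argument of $e$ is in normal form because $\ell'$ is a point constructor. So the left hand side is given by (\ref{eq:R1}). It agrees with the right hand side by the induction hypothesis for $\vec M$ and Lemma~\ref{lem:points}.

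We thus obtain a term $e$ over $\Gamma.\bar H$. Equations (\ref{eq:R1}) and (\ref{eq:R2}) can be checked at points. Where the face is not $1$ they hold by definition. Where it is $1$, they follow from the boundary conditions and from (\ref{eq:bdry}), whose proof now applies to every $v$. Any recursive lift satisfies the defining clauses, and so equals $e$ by induction on rank.
\end{proof}

\begin{theorem}\label{thm:model}
$\Gl$ is a model of \CCTT, and $|{-}|:\Gl\to\Syn$ is a strict morphism.
\end{theorem}

\begin{proof}
By Section~\ref{sec:model} and Lemma~\ref{lem:normal}, only transport, composition and elimination for HITs remain.

The operations $o^r$ use composition only in the types of the signature, so they are defined in $\Gl$. Proposition~\ref{prop:rec}, with $\ks$ empty, lifts $\coe^r$. For $r=1$ we have $o^1=\con$, so the identity is a recursive lift, and $\coe^1$ is the identity by uniqueness. Uniqueness also gives stability under substitution. Now (\ref{eq:compH}) defines a composition structure on $H$, as in the proof of Proposition~\ref{prop:types}.

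Finally, apply Proposition~\ref{prop:rec} to the syntactic eliminator under clocks, with the box method given by composition in $D$. The lift satisfies the computation rules, and is stable under substitution by uniqueness.
\end{proof}

\section{Canonicity}
\label{sec:canon}

\begin{theorem}\label{thm:main}
Let $\Theta$ be a basic context of \CCTT.
\begin{enumerate}
\item Every term of type $\N$ over $\Theta$ is judgementally equal to exactly one numeral.
\item Every term of a higher inductive type over $\Theta$ is judgementally equal to an application of a constructor or of $\hcomp$.
\end{enumerate}
\end{theorem}

\begin{proof}
By initiality and Theorem~\ref{thm:model} there is a morphism $(-)^\bullet:\Syn\to\Gl$. Its composite with $|{-}|$ is the identity, again by initiality. The context $\Theta^\bullet$ is built from the empty context by the same extensions as $\Theta$, so its points are tuples of clocks and dimensions. Choose a stage $c$ with $\Theta_c\cong\Theta$, with any budgets. The tuple of names of $c$ is a point $x$ of $\Theta^\bullet$ for which $|x|$ is this isomorphism. So every term $t$ over $\Theta$ has the lift $t^\bullet[x]$ to $\hat c$.

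If $t:\N$, the witness of this lift is a number $n$ with $t=\num n$. The witness obtained from $\num m$ is $m$, because $(-)^\bullet$ preserves zero and successor. So $\num m=\num n$ implies $m=n$. This proves (1), and (2) follows from Lemma~\ref{lem:normal}.
\end{proof}

The rules of \CCTT\ are recursively enumerable, so the numeral can be computed from the term. The same applies to the terms whose existence is asserted below.

Delayed data can also be evaluated, up to a path. Write $\nxt\,a:\later^kA$ for the transpose of $a[w]$.

\begin{corollary}
If $k$ is a clock variable of a basic context $\Theta$, then every term of type $(\later^k)^m\N$ over $\Theta$ is path equal to $\nxt^m\,\num n$ for some $n$.
\end{corollary}

\begin{proof}
Put $\diamond=\diamond_{\Theta,k}$, which is a primitive forcing tick up to a permutation of variables. For $t:\later^kA$ with $A$ over $\Theta$, transposing $t^\flat[\tirr(\mathsf{id},\diamond\circ w,i)]$ gives a path from $t$ to $\nxt(t^\flat[\diamond])$. Repeat this $m$ times and apply Theorem~\ref{thm:main}.
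\end{proof}

\subsection{Witnesses and processes}

In the rest of this section, \emph{closed} means over a fixed context of clock variables. Recall that the propositional truncation $\|B\|$ has a point constructor with argument $B$, and a path constructor joining any two elements.

\begin{corollary}\label{cor:exist}
\begin{enumerate}
\item If $\|B\|$ has a closed term, then so has $B$.
\item For every closed $t:\Pfin B$ there are closed terms $b_1,\dots,b_n:B$, with $n\geq0$, and a closed path from $t$ to $\{b_1\}\cup\dots\cup\{b_n\}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Lift the given term to $\hat c$ as in Theorem~\ref{thm:main}, and argue by induction on the rank of the lift. The stage $c$ has no dimension names, so its dimensions and faces are $0$ and $1$. The boundary of each higher constructor of $\|B\|$ and $\Pfin B$ contains all vertices of its cube. A normal form is therefore a point constructor or a composite with face $0$. In the latter case $\hfl$ is a path to the term from its base, which has smaller rank.

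This proves (1), since the point constructor exhibits a term of $B$. For (2), the cases $\varnothing$ and $\{b\}$ are immediate. For a union, concatenate the lists given by the induction hypothesis, using the semilattice laws.
\end{proof}

Consider now a closed small type $X$ with a closed map $\mathsf{out}:X\to\Pfin(\N\times X)$. The motivating example is the type $\Proc=\forall\kappa.\Proc^\kappa$, where $\Proc^\kappa\simeq\Pfin(\N\times\later^\kappa\Proc^\kappa)$ is the guarded type of processes of~\cite{MV19}. In~\cite{KMV} its structure map is built from induction under clocks, forcing, and transport along the unfolding path of a fixed point in the universe, and its path type is shown to be bisimilarity.

\begin{corollary}\label{cor:proc}
There is a computable, finitely branching transition system on the closed terms of type $X$, with labels in $\mathbb N$, such that:
\begin{enumerate}
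\item if the transitions of $p$ are $p\xrightarrow{n_1}p_1,\dots,p\xrightarrow{n_m}p_m$, then there is a closed path from $\mathsf{out}\,p$ to $\{(\num{n_1},p_1)\}\cup\dots\cup\{(\num{n_m},p_m)\}$;
\item the relation that holds of $p$ and $p'$ when there is a closed path between them is a bisimulation.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Corollary~\ref{cor:exist}(2) to $\mathsf{out}\,p$, and Theorem~\ref{thm:main} to the first components of the resulting terms. This gives a list as in (1), and we define the transitions of $p$ by the first such list found.

The relation in (2) is symmetric. Suppose that it relates $p$ and $p'$, and that $p\xrightarrow{n}p_1$. Use the membership predicate on $\Pfin$~\cite[\S4]{MV19}, which is false on $\varnothing$, is truncated path equality on singletons, and takes unions to disjunctions. Transporting along the given path and the paths of (1), we get a closed proof that $(\num n,p_1)$ belongs to the finite set listing the transitions of $p'$.

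A closed path between numerals is a term of $\N$ in a basic context, so by Theorem~\ref{thm:main} its endpoints are the same numeral. In particular the empty type has no closed term, and the list of transitions of $p'$ is not empty. Define a closed function $L:\N\to\N\times X$ that runs through this list and then repeats its last entry. From the membership proof we obtain a closed term of
\[
\bigl\|\,\Sigma(j:\N).\ \Path\,(\num n,p_1)\,(L\,j)\,\bigr\| .
\]
By Corollary~\ref{cor:exist}(1) and Theorem~\ref{thm:main}, there are a transition $p'\xrightarrow{n'}p'_1$ and a closed path from $(\num n,p_1)$ to $(\num{n'},p_1')$. Its first component gives $n=n'$, and its second relates $p_1$ to $p'_1$.
\end{proof}

\section{Conclusion and future work}
\label{sec:concl}

Guarded recursion, clock quantification, univalence and induction under clocks can be combined without losing canonicity. Bisimilarity as a path type therefore comes with a computational meaning: a natural number defined by transporting along a proof of bisimilarity still evaluates to a numeral.

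The proof uses the unfolding of fixed points only at the forcing tick, but it is not sensitive to adding more. If one makes $(\dfix f)^\flat=f\,(\dfix f)$ judgemental, or requires $u\approx v$ to imply $u=v$, the same construction applies to the new syntax, because the two sides already agree at all points of $\Gl$.

The main remaining question is normalisation of open terms, and with it decidability of type checking. There a tick variable can no longer be replaced by $\diamond$, and the neutral terms of~\cite{SA21} would have to account for ticks such as $\tirr(\diamond,\alpha,i)$, which unfold a fixed point on one face only. It also remains to allow higher constructors and composites in boundary expressions, and to give computation rules for clock irrelevance in the presence of universes.

\end{document}
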